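\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,booktabs}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{inftheorem}{Informal Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\Alg}{\mathsf{Alg}}
\newcommand{\Opt}{\mathsf{Opt}}
\newcommand{\LP}{\mathsf{LP}}
\newcommand{\Peel}{\mathsf{Peel}}
\newcommand{\Lead}{\mathsf{Lead}}
\newcommand{\Greedy}{\mathsf{Greedy}}
\newcommand{\Thr}{\mathsf{Threshold}}
\newcommand{\vp}{\bm{p}}
\newcommand{\vq}{\bm{q}}
\newcommand{\vr}{\bm{r}}
\newcommand{\vs}{\bm{s}}
\newcommand{\vy}{\bm{y}}
\newcommand{\vz}{\bm{z}}

\title{A $7.39$-Competitive Single-Sample Prophet Inequality\\ for Subadditive Valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

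\begin{document}
\maketitle

\begin{abstract}
We study online combinatorial allocation to monotone subadditive buyers whose distributions are known only through samples. With one sample per buyer, we obtain a $1/7.39$ fraction of the expected offline optimum in any arrival order that is fixed in advance. The previous guarantee, due to Chawla and Dang, was $1/120$. If the order may depend on the realized valuations, we obtain $1/31.2-\eps$. With $k\ge3$ samples and a fixed order, we obtain $\frac14-\frac1{8k-4}-\eps$. Thus a constant number of samples comes arbitrarily close to $1/4$, the best ratio known even with full knowledge of the distributions. All guarantees hold in the Game of Googol. The proofs combine a peeling step, which reduces the problem to one with a small supply of each item, with a new rule for resolving contention, in which the sample and real buyers take turns outbidding each other.
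\end{abstract}

\section{Introduction}

In online combinatorial allocation, a seller holds $m$ indivisible items and meets $n$ buyers one at a time. Each buyer reveals a valuation over bundles, drawn independently from her own distribution, and at once receives some of the unsold items. A \emph{prophet inequality} bounds the seller's expected welfare from below by a fraction of the expected welfare of the best allocation in hindsight.

How much must the seller know about the distributions? For XOS valuations the question is settled: one sample per buyer gives the optimal ratio $1/2$ \cite{CZ26a,KN26}. For subadditive valuations, the known bounds are far apart. Kroll, MacRury, Reiffenh\"auser, and Sundaram \cite{KMRS26} achieve $1/4$ with known distributions, and $1/4-\eps$ with polynomially many samples. With one sample, the only constant guarantee has been the $1/120$ of Chawla and Dang \cite{CD26a}. We bring the single-sample guarantee within a factor of two of $1/4$.

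\begin{inftheorem}
For monotone subadditive valuations, there is an online algorithm that uses one sample per buyer and satisfies
\[
\E[\Alg]\ge\frac1{7.39}\,\E[\Opt]
\]
in every arrival order that is fixed in advance. The algorithm need not know the order.
\end{inftheorem}

The same tools give two further results, listed in Table~\ref{tab:results}. First, three samples give $1/5-\eps$, and $O(1/\eps)$ samples give $1/4-\eps$, independently of $n$ and $m$. Second, the theorem of \cite{CD26a} allows the order to be chosen after the valuations are realized, which the theorem above does not. We improve it in that setting too, by a smaller factor.

\begin{table}[ht]
\centering
\begin{tabular}{lllll}
\toprule
Samples & Arrival order & Previous & This paper & \\
\midrule
$1$ & oblivious & $1/120$ \cite{CD26a} & $21/155>1/7.39$ & Theorem~\ref{thm:single}\\
$3$ & oblivious & $1/30$ \cite{CD26a} & $1/5$ & Theorem~\ref{thm:multi}\\
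$k\ge3$ & oblivious & $1/4$ for polynomial $k$ \cite{KMRS26} & $\frac14-\frac1{8k-4}$ & Theorem~\ref{thm:multi}\\
$1$ & adaptive & $1/120$ \cite{CD26a} & $5/156=1/31.2$ & Theorem~\ref{thm:adaptive}\\
\bottomrule
\end{tabular}
\caption{Guarantees for subadditive valuations, up to an arbitrarily small additive loss.}
\label{tab:results}
\end{table}

We do not reach $1/4$ with a single sample, and we do not claim that any of these constants is optimal. The optimal ratio is open even for known distributions.

\subsection{Overview of the Approach}

Let $\Phi(\delta)$ be the expected value of the configuration LP when only a $\delta$ fraction of each item is available. Then $\Phi(1)\ge\E[\Opt]$. We write
\begin{equation}\label{eq:telescope}
\Phi(1)=\bigl(\Phi(1)-\Phi(\tfrac12)\bigr)+\bigl(\Phi(\tfrac12)-\Phi(\tfrac16)\bigr)+\bigl(\Phi(\tfrac16)-\Phi(\tfrac1{42})\bigr)+\Phi(\tfrac1{42}),
\end{equation}
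design one algorithm for each term, and run one of the four at random.

\paragraph{Peeling the supply.} The optimal XOS algorithms of \cite{CZ26a,KN26} give each buyer a tentative bundle and deliver each of its items with probability $1/2$. For a subadditive buyer, this alone guarantees no constant fraction of the bundle's value. However, the items that are \emph{not} delivered form an LP solution with a smaller supply. Starting from supply $\delta$, we deliver each item with probability $1/(1+\delta)$ and earn $\Phi(\delta)-\Phi(\delta^2/(1+\delta))$. This accounts for the first three terms of \eqref{eq:telescope}. Telescoping over shrinking supplies is an idea of D\"utting, Kesselheim, and Lucier \cite{DKL20}. By itself it needs more and more steps as $m$ grows, so the last term requires a different argument.

\paragraph{Changing the lead.} For the last term, buyers place scores on their tentative bundles using the prior-free generator of \cite{CD26a}. The sample buyers and the real buyers form two sides. Each item is led by one side, and only the other side may bid on it. A real buyer receives an item if she takes the lead and no sample buyer still to come could take it back. As in the mirror lemma of Correa and Cristi \cite{CC23}, exchanging the two sides costs a factor of $2$, and the scores cost another factor of $2$. The new point is that each rival buyer contributes only \emph{one} of her two scores to the price of an item. This halves the charge for competition and leads to the ratio $1/4$.

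\paragraph{Paying for coordination.} Exchanging the sides requires tentative bundles that do not depend on which side is real. With one sample, we therefore set some buyers aside and use only their samples to choose the bundles of the others. At full supply, our contention bound would force us to set aside four buyers in five. At supply $1/42$, it suffices to set aside two in $23$. The last term of \eqref{eq:telescope} then costs a factor of $4\cdot\frac{23}{21}$, for a total of $3+\frac{92}{21}=\frac{155}{21}$.

\subsection{Related Work}

\paragraph{Combinatorial prophet inequalities.} Feldman, Gravin, and Lucier \cite{FGL15} proved the optimal $1/2$ guarantee for XOS buyers. For subadditive buyers, an $O(\log\log m)$ factor \cite{DKL20} was followed by the ratio $1/6$ of Correa and Cristi \cite{CC23}, made efficient by MacRury et al.\ \cite{MNP26}. Kroll et al.\ \cite{KMRS26} reached $1/4$ through a sharpened mirror lemma. They use static thresholds and scores that solve a fixed-point equation determined by the distributions. Our rule has the same two losses of $2$, but its analysis needs only expected scores, which makes it usable with few samples. Cristi and Zhang \cite{CZ26b} showed that $1/2$ is unattainable and announced an upper bound below $4/9$; an upper bound of about $0.460$ is proved in \cite{KMRS26}.

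\paragraph{Single-sample and few-sample guarantees.} This line of work began with Azar, Kleinberg, and Weinberg \cite{AKW14}. Rubinstein, Wang, and Weinberg \cite{RWW20} solved the single-item case. For XOS buyers, the single-sample ratio rose from $1/576$ \cite{DKLRS24} to $1/10.4$ \cite{CD26b}, and then to $1/2$ for oblivious orders, by Cristi and Zhang \cite{CZ26a} and by Kaplan and Naori \cite{KN26}. Section~\ref{sec:peel} uses their reshuffling argument. The closest work to ours is \cite{CD26a}. We use its score generator as a black box, and Section~\ref{sec:banks} adapts its sample banks and its weighted contention bound. Dividing one sample among several roles goes back to \cite{DKLRS24}.

\subsection*{AI Disclosure}
The results and the text of this paper were produced by an AI system.

\section{Preliminaries}

\paragraph{Online combinatorial allocation.} The buyers are $[n]$ and the items are $[m]$. Every valuation $v:2^{[m]}\to\R_{\ge0}$ is normalized, monotone, and subadditive. On arrival, buyer $i$ reveals her real valuation $r_i$ and irrevocably receives a bundle $A_i$ of unallocated items. We use the name of an algorithm for its welfare $\sum_i r_i(A_i)$, and write $\Opt$ for the maximum welfare on $\vr=(r_1,\dots,r_n)$. For an item vector $\vq$, let $\vq(S)=\sum_{j\in S}q_j$. A maximum over an empty set is $0$.

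\paragraph{Game of Googol.} In the $k$-sample game \cite{CCES20,DKLRS24}, an adversary chooses $k+1$ valuations for each buyer. Independent uniform permutations place them in $k$ sample slots and one real slot, and the algorithm sees all samples at the start. A guarantee in this game implies the same guarantee for $k$ independent samples from unknown distributions, by conditioning on each buyer's unordered draws. In the analysis, a buyer's $k+1$ valuations are treated as distinct even if they agree as functions. The symbol $\bot$ denotes a further valuation, which is identically zero.

\paragraph{Arrival orders.} An \emph{oblivious} order is chosen together with the valuations, before the permutations are drawn, and is hidden from the algorithm. An \emph{adaptive} order may depend on the permutations and on all of the algorithm's coins. When the order is oblivious, we number the buyers in order of arrival.

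\paragraph{The configuration LP with reduced supply.} For $\delta\in(0,1]$, a \emph{$\delta$-solution} is a list $(\mu_1,\dots,\mu_n)$ of distributions over bundles such that
\[
\sum_{i}\Pr_{X\sim\mu_i}[j\in X]\le\delta\qquad\text{for every item }j.
\]
Its value on a profile $\vz$ is $\sum_i\E_{X\sim\mu_i}[z_i(X)]$. Let $\LP_\delta(\vz)$ be the maximum value. Fix an optimal solution $(\mu_i^\delta(\vz))_i$ that depends on the profile alone, and not on the arrival order. Write $x_{i,j}(\vz)$ for the probability that $\mu_i^\delta(\vz)$ includes $j$; the value of $\delta$ will be clear from context. Set
\[
\Phi(\delta)=\E[\LP_\delta(\vr)].
\]
Mixing solutions shows that $\LP_\delta(\vz)$ is concave in $\delta$. Hence $\Phi$ is concave, and clearly $\Phi(1)\ge\E[\Opt]$.

\paragraph{Scores.} The following lemma is the only outside result needed for our competitive ratios. It builds on the bidding argument of Feldman et al.\ \cite{FFGL13}. We fix $\eps\in(0,1/2)$ throughout.

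\begin{lemma}[{\cite[Lemma 3.1]{CD26a}}]\label{lem:rsg}
For every valuation $v$ and bundle $X$, there is a finitely supported distribution $\varphi_\eps(v,X)$ over nonnegative vectors $\vq$ that vanish outside $X$, such that for every $\vp\in\R_{\ge0}^m$,
\[
\E\bigl[v(\{j\in X:q_j>p_j\})\bigr]\ge\Bigl(\frac12-\eps\Bigr)v(X)+\E[\vq(X)]-\vp(X).
\]
\end{lemma}

\section{Peeling the Supply}\label{sec:peel}

Our first ingredient earns the difference between the LP values at two supplies. It uses one sample $s_i$ per buyer and an oblivious order. If more samples are given, we ignore them; conditional on the ignored samples, we are in a single-sample game.

When buyer $t$ arrives, both valuations of every earlier buyer are known. Let $\mathcal Z_t$ be the distribution over profiles in which each buyer $i<t$ has $s_i$ or $r_i$ according to a fresh fair coin, and each buyer $i\ge t$ has $s_i$. For a fixed game, $\mathcal Z_t$ depends only on $\vs_{\ge t}=(s_t,\dots,s_n)$.

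\begin{algorithm}[ht]
\caption{$\Peel(\delta)$}
\begin{algorithmic}[1]
\State $\gamma\gets1/(1+\delta)$.
\For{each buyer $t$ upon arrival}
\State Draw a profile from $\mathcal Z_t$ and replace its $t$-th entry by $r_t$. Call the result $\vz^{(t)}$.
\State Draw $X_t\sim\mu_t^\delta(\vz^{(t)})$.
\State $\pi_{t,j}\gets\E_{\vy\sim\mathcal Z_t}\bigl[\sum_{i<t}x_{i,j}(\vy)\bigr]$ for each item $j$.
\State Give $t$ each unallocated $j\in X_t$ independently with probability $\gamma/(1-\gamma\pi_{t,j})$.
\EndFor
\end{algorithmic}
\end{algorithm}

The last step is well defined, since $\pi_{t,j}\le\delta$ gives $1-\gamma\pi_{t,j}\ge1-\gamma\delta=\gamma$.

\begin{lemma}\label{lem:peel}
For every $\delta\in(0,1]$, we have $\E[\Peel(\delta)]\ge\Phi(\delta)-\Phi\bigl(\delta^2/(1+\delta)\bigr)$.
\end{lemma}

\begin{proof}
We first prove by induction on $t$ that
\begin{align}
\Pr[\,j\text{ is allocated before }t\mid\vs_{\ge t}]&=\gamma\pi_{t,j},\label{eq:load}\\
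\Pr[\,j\in A_t\mid\vz^{(t)},X_t]&=\gamma\cdot\mathbf 1[j\in X_t].\label{eq:deliver}
\end{align}
For $\delta=1$, this induction is the one in \cite{CZ26a,KN26}.

Suppose \eqref{eq:deliver} holds for all $i<t$. For such an $i$, the profile $\vz^{(i)}$ contains $\vs_{\ge t}$. Given $\vs_{\ge t}$, its first $t-1$ entries are independent and uniform on the respective pairs, so it has distribution $\mathcal Z_t$. Therefore $\Pr[j\in A_i\mid\vs_{\ge t}]=\gamma\,\E_{\vy\sim\mathcal Z_t}[x_{i,j}(\vy)]$. Summing over $i<t$ gives \eqref{eq:load}.

Next, $\vz^{(t)}$ determines $\vs_{\ge t}$, because $r_t$ determines $s_t$ in a fixed game. A fresh fair choice between $s_i$ and $r_i$ is uniform on buyer $i$'s pair, whichever of the two is the sample. So, given $\vs_{\ge t}$, the pair $(\vz^{(t)},X_t)$ is independent of the earlier allocations. By \eqref{eq:load}, item $j$ is unallocated with conditional probability $1-\gamma\pi_{t,j}$, and \eqref{eq:deliver} follows.

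Now let $F_t=X_t\setminus A_t$. Each $\vz^{(t)}$ has the same distribution as $\vr$, so $\sum_t\E[r_t(X_t)]=\Phi(\delta)$. Fix a possible profile $\vz$, and let $\nu_t$ be the distribution of $F_t$ conditional on $\vz^{(t)}=\vz$. By \eqref{eq:deliver}, $\nu_t$ includes $j$ with probability $(1-\gamma)x_{t,j}(\vz)$. Thus $(\nu_1,\dots,\nu_n)$ is a $(1-\gamma)\delta$-solution, and its value on $\vz$ is at most $\LP_{(1-\gamma)\delta}(\vz)$. Averaging over $\vz$ gives
\[
\sum_t\E[r_t(F_t)]\le\Phi\bigl((1-\gamma)\delta\bigr)=\Phi\bigl(\delta^2/(1+\delta)\bigr).
\]
By subadditivity, $r_t(A_t)\ge r_t(X_t)-r_t(F_t)$. Summing over $t$ proves the lemma.
\end{proof}

\section{Allocation at Reduced Supply}\label{sec:lead}

We now design an algorithm that earns nearly $\Phi(\delta)/4$ when $\delta$ is small enough. Each buyer is \emph{active} or \emph{inactive}, and has a \emph{bank} $B_i$, which is a distribution over her samples and $\bot$. Only active buyers are served. An active buyer also has a \emph{competition sample} $s_i$ that lies outside her bank. We use two schemes.

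\begin{itemize}
\item \emph{One sample.} Each buyer is active independently with probability $a\in(0,1)$. If she is active, her sample is $s_i$ and her bank always returns $\bot$. Otherwise her bank returns her sample or $\bot$, each with probability $1/2$. Set
\[
\tau=\frac{1-a}2,\qquad K=\frac{4a}{1-a}.
\]
\item \emph{$k\ge3$ samples.} Every buyer is active. Her first sample is $s_i$, and her bank is uniform on the other $k-1$ samples. Set
\[
a=\tau=1,\qquad K=\frac{k-1}{k-2}.
\]
\end{itemize}

\begin{algorithm}[ht]
\caption{\textsc{Evaluate}$(i,v)$ at supply $\delta$, with fresh randomness in each call}
\begin{algorithmic}[1]
\State Set $z_i\gets v$, and draw $z_h\sim B_h$ independently for each $h\ne i$.
\State Draw $X\sim\mu_i^\delta(\vz)$ and then $\vq\sim\varphi_\eps(v,X)$.
\State \Return $(X,\vq)$.
\end{algorithmic}
\end{algorithm}

For an active buyer $i$, let $(X_i,\vq_i)$ and $(X_i',\vq_i')$ be the outputs of \textsc{Evaluate}$(i,s_i)$ and \textsc{Evaluate}$(i,r_i)$. In this section and in Section~\ref{sec:adaptive}, $\vz^{(i)}$ denotes the profile drawn in the second call. For an inactive buyer, both bundles are empty and both score vectors are zero. The sample evaluations can all be made before any buyer arrives.

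An evaluation depends only on the banks and on the valuation being evaluated. This gives the following symmetry.

\begin{quote}
\textbf{(S)} Condition on the set of active buyers, on the banks, and on the unordered pair $\{(s_i,X_i,\vq_i),(r_i,X_i',\vq_i')\}$ of each active buyer. Then independent fair coins, one per active buyer, decide which member of each pair is real.
\end{quote}

We call these coins the \emph{role coins}.

\subsection{Welfare and Competition of Tentative Allocations}\label{sec:banks}

Let $\vy$ be a fresh profile with $y_h\sim B_h$ for every $h$, and define
\[
\Psi(\delta)=\E[\LP_\delta(\vy)]/\tau.
\]
This function is concave. In both schemes, $\vy$ is distributed as $\vr$ with each entry independently replaced by $\bot$ with probability $1-\tau$. An optimal solution for $\vr$ keeps a $\tau$ fraction of its value in expectation under this replacement, so $\Psi(\delta)\ge\Phi(\delta)$.

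\begin{lemma}\label{lem:value}
For every buyer $i$ and profile $\vz$ with $z_i\ne\bot$,
\[
\Pr[i\text{ is active and }\vz^{(i)}=\vz]=\frac a\tau\Pr[\vy=\vz].
\]
Consequently, $\sum_i\E[r_i(X_i')]=a\Psi(\delta)$.
\end{lemma}

\begin{proof}
For each valuation $v$ of buyer $i$, we have $\Pr[i\text{ is active},\,r_i=v]=a/(k+1)$ and $\Pr[y_i=v]=\tau/(k+1)$. The other entries of $\vz^{(i)}$ and of $\vy$ have the same distribution, and are independent of buyer $i$'s status and permutation. This gives the first identity. Multiply it by $\E_{X\sim\mu_i^\delta(\vz)}[z_i(X)]$ and sum over $i$ and $\vz$. Terms with $z_i=\bot$ have value zero, so the right side sums to $(a/\tau)\E[\LP_\delta(\vy)]$.
\end{proof}

The next lemma says that even after we see one buyer's evaluation, the others request each item at most $K\delta$ times in expectation.

\begin{lemma}\label{lem:contention}
Let $\mathcal E$ be an event of positive probability that says that $i$ is active and specifies $\vz^{(i)}$, $X_i'$, and $\vq_i'$. Then, for every item $j$,
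\[
\sum_{h\ne i}\Pr[j\in X_h'\mid\mathcal E]\le K\delta.
\]
\end{lemma}

\begin{proof}
Given $\vz^{(i)}$, the pair $(X_i',\vq_i')$ uses only fresh randomness. Each entry of $\vz^{(i)}$ concerns a single buyer. Hence the statuses and permutations of different buyers remain independent given $\mathcal E$. We claim that for every $h\ne i$ and each of her $k+1$ valuations $v$,
\begin{equation}\label{eq:ratio}
\Pr[h\text{ is active},\,r_h=v\mid\mathcal E]\le K\Pr[y_h=v\mid\mathcal E].
\end{equation}
Only the conditioning on $z_h^{(i)}$ matters here.

Consider one sample. If $z_h^{(i)}\ne\bot$, then $h$ is inactive and the left side is zero. For $z_h^{(i)}=\bot$, compare the joint probabilities
\[
\Pr[h\text{ is active},\,r_h=v,\,z_h^{(i)}=\bot]=\frac a2,\qquad
\Pr[y_h=v,\,z_h^{(i)}=\bot]=\frac{1-a}8.
\]
The second event requires that $h$ is inactive, that her sample is $v$, and that two draws from her bank return $\bot$ and $v$ respectively. The ratio is $K$.

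Consider $k\ge3$ samples. If $v=z_h^{(i)}$, the left side of \eqref{eq:ratio} is zero, and otherwise it is $1/k$. With probability $1-\frac1{k-1}=1/K$, the draw $y_h$ uses a different sample slot from $z_h^{(i)}$. It is then uniform on the $k$ other valuations. This proves \eqref{eq:ratio}.

Given $\mathcal E$, the entries that buyer $h$ draws for the other buyers are distributed as $\vy_{-h}$. They are independent of her own status and permutation, and $\vy_{-h}$ is independent of $y_h$. So \eqref{eq:ratio} yields
\[
\Pr[j\in X_h'\mid\mathcal E]
=\sum_v\Pr[h\text{ is active},\,r_h=v\mid\mathcal E]\;\E[x_{h,j}(v,\vy_{-h})\mid\mathcal E]
\le K\,\E[x_{h,j}(\vy)\mid\mathcal E].
\]
Finally, $\sum_hx_{h,j}(\vy)\le\delta$ for every $\vy$.
\end{proof}

Let $Q=\sum_i\E[\vq_i'(X_i')]$ be the expected total of the real scores. Multiplying the bound of Lemma~\ref{lem:contention} by $q'_{i,j}$, taking expectations, and summing over $i$ and $j$ gives
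\begin{equation}\label{eq:charge}
\sum_h\sum_{i\ne h}\E[\vq_i'(X_h')]\le K\delta\,Q.
\end{equation}

\subsection{Welfare of the Lead-Changing Rule}

Algorithm~\ref{alg:lead} keeps a leading side and a level for each item. When a buyer arrives, it looks only at her score on the side that does not lead.

\begin{algorithm}[ht]
\caption{$\Lead(\delta)$}\label{alg:lead}
\begin{algorithmic}[1]
\State Choose the active buyers and the banks, and compute $\vq_i$ for every buyer $i$.
\State Toss one fair coin to decide whether the real side or the sample side leads every item.
\State $\ell_j\gets0$ for every item $j$.
\For{each active buyer $t$ upon arrival}
\State Compute $(X_t',\vq_t')$.
\For{each item $j$}
\If{the sample side leads $j$ and $q'_{t,j}>\ell_j$}
\State The real side takes the lead, and $\ell_j\gets q'_{t,j}$.
\State Give $j$ to $t$ if $q'_{t,j}>q_{i,j}$ for every buyer $i$ who has not yet arrived.
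\ElsIf{the real side leads $j$ and $q_{t,j}>\ell_j$}
\State The sample side takes the lead, and $\ell_j\gets q_{t,j}$.
\EndIf
\EndFor
\EndFor
\end{algorithmic}
\end{algorithm}

The allocation is feasible. Once an item is allocated, the real side leads it at a level above every later sample score. The sample side never regains the lead, so the item is not allocated again.

\begin{lemma}\label{lem:lead}
If the order is oblivious and $K\delta\le1$, then $\E[\Lead(\delta)]\ge(1-2\eps)\,\frac a4\,\Phi(\delta)$.
\end{lemma}

\begin{proof}
Let $\ell_{t,j}$ be the level of $j$ just before $t$ arrives, and define
\[
p_{t,j}=\max\Bigl\{\ell_{t,j},\ \max_{i>t}q_{i,j}\Bigr\},\qquad
W_t=\{j\in X_t':q'_{t,j}>p_{t,j}\}.
\]
Then $A_t$ consists of the items of $W_t$ that the sample side leads just before $t$ arrives.

\smallskip\noindent\emph{Exchanging the sides.} Condition as in (S), and fix the role coins of the buyers $i\ge t$. Reverse the initial coin and the role coins of all buyers before $t$. This map preserves the distribution. The update of leaders and levels treats the two sides alike. By induction over the arrivals before $t$, the map therefore leaves every level unchanged and reverses every leader. It thus fixes $W_t$ and replaces $A_t$ by $W_t\setminus A_t$. Subadditivity gives
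\begin{equation}\label{eq:mirror}
\E[r_t(A_t)]\ge\tfrac12\,\E[r_t(W_t)].
\end{equation}

\smallskip\noindent\emph{Bounding the prices.} Condition as in (S) again, this time fixing only the role coin of $t$, so that $X_t'$ is fixed. For $i<t$, let $c_{i,j}$ be buyer $i$'s score for $j$ on the side that does not lead $j$ when she arrives. Every positive level equals one of these scores, so
\[
p_{t,j}\le\sum_{i<t}c_{i,j}+\sum_{i>t}q_{i,j}.
\]
The side that leads $j$ when $i$ arrives is determined by the initial coin and the role coins of the buyers before $i$. It is independent of $i$'s own role coin. Hence $c_{i,j}$ is a uniform choice between buyer $i$'s two scores, as are $q_{i,j}$ and $q'_{i,j}$. All three have the same conditional expectation. Summing over $j\in X_t'$ and removing the conditioning, we get $\E[\vp_t(X_t')]\le\sum_{i\ne t}\E[\vq_i'(X_t')]$. By \eqref{eq:charge},
\[
\sum_t\E[\vp_t(X_t')]\le K\delta\,Q\le Q.
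\]

\smallskip\noindent\emph{Applying the score generator.} The vector $\vp_t$ is determined by the initial coin and the evaluations of the other buyers. Given $(r_t,X_t')$, it is independent of $\vq_t'$. Lemmas~\ref{lem:rsg} and~\ref{lem:value} now give
\[
\sum_t\E[r_t(W_t)]\ge\Bigl(\frac12-\eps\Bigr)a\Psi(\delta)+Q-\sum_t\E[\vp_t(X_t')]\ge\Bigl(\frac12-\eps\Bigr)a\Psi(\delta).
\]
Together with \eqref{eq:mirror} and $\Psi\ge\Phi$, this proves the lemma.
\end{proof}

\section{Single-Sample and Few-Sample Prophet Inequalities}

We now combine the two ingredients. Our bounds hold against $\Phi(1)$, which is at least $\E[\Opt]$.

\begin{theorem}\label{thm:single}
For every $\eps\in(0,1/2)$, there is an algorithm for subadditive valuations in the single-sample Game of Googol such that, in every oblivious order,
\[
\E[\Alg]\ge(1-2\eps)\,\frac{21}{155}\,\E[\Opt].
\]
In particular, for small enough $\eps$, we have $\E[\Alg]\ge\E[\Opt]/7.39$.
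\end{theorem}

\begin{proof}
The map $\delta\mapsto\delta^2/(1+\delta)$ sends $1\mapsto\frac12\mapsto\frac16\mapsto\frac1{42}$. By Lemma~\ref{lem:peel},
\[
\E[\Peel(1)]+\E[\Peel(\tfrac12)]+\E[\Peel(\tfrac16)]\ge\Phi(1)-\Phi(\tfrac1{42}).
\]
Use the one-sample scheme with $a=21/23$, so that $K=42$. By Lemma~\ref{lem:lead},
\[
\tfrac{92}{21}\,\E[\Lead(\tfrac1{42})]\ge(1-2\eps)\,\Phi(\tfrac1{42}).
\]
Run each of the three peeling algorithms with probability $21/155$, and run $\Lead(\frac1{42})$ with the remaining probability $92/155$. Adding the two inequalities gives $\frac{155}{21}\E[\Alg]\ge(1-2\eps)\Phi(1)$.
\end{proof}

With three or more samples, no buyer is set aside and one peeling step suffices.

\begin{theorem}\label{thm:multi}
For every $k\ge3$ and $\eps\in(0,1/2)$, there is an algorithm for subadditive valuations in the $k$-sample Game of Googol such that, in every oblivious order,
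\[
\E[\Alg]\ge(1-2\eps)\Bigl(\frac14-\frac1{8k-4}\Bigr)\E[\Opt].
\]
\end{theorem}

\begin{proof}
Let $\delta=1/K=1-\frac1{k-1}$. Lemma~\ref{lem:lead} gives $4\,\E[\Lead(\delta)]\ge(1-2\eps)\Phi(\delta)$. Since $\delta\ge1/2$, concavity and Lemma~\ref{lem:peel} give
\[
\Phi(1)-\Phi(\delta)\le\frac2{k-1}\bigl(\Phi(1)-\Phi(\tfrac12)\bigr)\le\frac2{k-1}\,\E[\Peel(1)].
\]
Run $\Lead(\delta)$ and $\Peel(1)$ with probabilities proportional to $4$ and $2/(k-1)$. The expected welfare is at least $(1-2\eps)\Phi(1)$ divided by $4+\frac2{k-1}$. The reciprocal of this divisor is $\frac{k-1}{4k-2}=\frac14-\frac1{8k-4}$.
\end{proof}

\section{Extension to Adaptive Arrival Orders}\label{sec:adaptive}

The analyses of $\Peel$ and $\Lead$ both need the order to be independent of the roles. The evaluations of Section~\ref{sec:lead} do not depend on the order at all, and we can use them with two simpler rules.

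\begin{itemize}
\item $\Greedy(\delta)$ gives buyer $t$ every unallocated item of $X_t'$.
\item $\Thr(\delta)$ gives buyer $t$ every unallocated item $j$ with $q'_{t,j}>\max_iq_{i,j}$. This is the threshold rule of \cite{RWW20,CC23,CD26a}.
\end{itemize}

\begin{lemma}\label{lem:greedy}
If $K\delta\le1$, then $\E[\Greedy(\delta)]\ge a\bigl(\Psi(\delta)-\Psi(K\delta^2)\bigr)$ in every adaptive order.
\end{lemma}

\begin{proof}
Let $F_t=X_t'\cap\bigcup_{h\ne t}X_h'$. In every order, buyer $t$ receives all of $X_t'\setminus F_t$, so $r_t(A_t)\ge r_t(X_t')-r_t(F_t)$.

Fix a possible value $\vz$ of $\vy$. If $z_t\ne\bot$, let $\nu_t$ be the distribution of $F_t$ given that $t$ is active and $\vz^{(t)}=\vz$. Otherwise let $\nu_t$ return the empty set. By Lemma~\ref{lem:contention} and a union bound, $\nu_t$ includes $j$ with probability at most $K\delta\,x_{t,j}(\vz)$. So $(\nu_1,\dots,\nu_n)$ is a $K\delta^2$-solution. The first identity of Lemma~\ref{lem:value} then gives
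\[
\sum_t\E[r_t(F_t)]\le\frac a\tau\,\E[\LP_{K\delta^2}(\vy)]=a\Psi(K\delta^2).
\]
The second identity of Lemma~\ref{lem:value} finishes the proof.
\end{proof}

\begin{lemma}\label{lem:threshold}
If $(2K+1)\delta\le1$, then $\E[\Thr(\delta)]\ge(1-2\eps)\frac a4\Psi(\delta)$ in every adaptive order.
\end{lemma}

\begin{proof}
Let $p_{t,j}$ be the largest of all sample and real scores on $j$ other than $q'_{t,j}$, and set
\[
W_t=\{j\in X_t':q'_{t,j}>p_{t,j}\},\qquad
G_t=\Bigl\{j\in W_t:\max_{i\ne t}q'_{i,j}\le\max_{i\ne t}q_{i,j}\Bigr\}.
\]
On an item of $G_t$, buyer $t$ is the only real buyer above the threshold. So $G_t\subseteq A_t$ in every order. Reversing the role coins of all other buyers preserves the distribution and fixes $W_t$. It replaces $G_t$ by a superset of $W_t\setminus G_t$. Hence $\E[r_t(A_t)]\ge\frac12\E[r_t(W_t)]$.

To bound the prices, use $p_{t,j}\le q_{t,j}+\sum_{i\ne t}(q_{i,j}+q'_{i,j})$. By (S), we have $\E[\vq_i(X_t')]=\E[\vq_i'(X_t')]$ for $i\ne t$. Given all permutations, the banks, and $\vq_t$, the bundle $X_t'$ is a fresh draw from a $\delta$-solution, so it contains each item with probability at most $\delta$. Therefore $\E[\vq_t(X_t')]\le\delta\,\E[\vq_t([m])]=\delta\,\E[\vq_t'(X_t')]$, where the equality again uses (S). With \eqref{eq:charge}, these bounds give
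\[
\sum_t\E[\vp_t(X_t')]\le(2K+1)\delta\,Q\le Q.
\]
Given $(r_t,X_t')$, the vectors $\vq_t'$ and $\vp_t$ are independent. Lemmas~\ref{lem:rsg} and~\ref{lem:value} yield $\sum_t\E[r_t(W_t)]\ge(\frac12-\eps)a\Psi(\delta)$, and the lemma follows.
\end{proof}

\begin{theorem}\label{thm:adaptive}
For every $\eps\in(0,1/2)$, there is an algorithm for subadditive valuations in the single-sample Game of Googol such that, in every adaptive order,
\[
\E[\Alg]\ge(1-2\eps)\,\frac5{156}\,\E[\Opt].
\]
\end{theorem}

\begin{proof}
Use the one-sample scheme with $a=1/3$, so that $K=2$. Lemmas~\ref{lem:greedy} and~\ref{lem:threshold} give
\[
3\,\E[\Greedy(\tfrac14)]\ge\Psi(\tfrac14)-\Psi(\tfrac18),\qquad
12\,\E[\Thr(\tfrac15)]\ge(1-2\eps)\Psi(\tfrac15).
\]
By concavity, the average slope of $\Psi$ on $[\frac15,1]$ is at most its average slope on $[\frac18,\frac14]$. Thus
\[
\Psi(1)-\Psi(\tfrac15)\le\tfrac{32}5\bigl(\Psi(\tfrac14)-\Psi(\tfrac18)\bigr)\le\tfrac{96}5\,\E[\Greedy(\tfrac14)].
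\]
Run $\Thr(\frac15)$ and $\Greedy(\frac14)$ with probabilities proportional to $12$ and $96/5$. These weights sum to $156/5$, and $\Psi(1)\ge\Phi(1)\ge\E[\Opt]$.
\end{proof}

\section{Computing the Allocations}

The program $\LP_\delta$ differs from the usual configuration LP only in its right-hand side. It can be solved in polynomial time with demand queries, by the ellipsoid method on the dual (see, e.g., \cite{DNS10}).

The expectation $\pi_{t,j}$ in $\Peel(\delta)$ need not be computed, because the filter of \cite{CZ26a} adapts to our setting. Repeat the following round. With probability $\gamma$, allocate $j$ and stop. Otherwise draw $\vy\sim\mathcal Z_t$, continue with probability $\sum_{i<t}x_{i,j}(\vy)/\delta$, and stop without allocating with the remaining probability. A round is followed by another with probability $(1-\gamma)\pi_{t,j}/\delta=\gamma\pi_{t,j}\le1/2$. So $j$ is allocated with probability $\gamma/(1-\gamma\pi_{t,j})$, after at most two rounds in expectation.

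Our algorithms therefore run in expected polynomial time, given demand queries and a sampler for $\varphi_\eps$. Chawla and Dang \cite{CD26a} show that such a sampler needs exponentially many queries in general, and they construct an efficient one for a class of set-cover valuations. Whenever it is available, our ratios hold in expected polynomial time, with no further loss from approximating the offline optimum.

\begin{thebibliography}{DKLRS24}

\bibitem[AKW14]{AKW14} P. D. Azar, R. Kleinberg, and S. M. Weinberg. Prophet inequalities with limited information. In \emph{SODA}, 2014.

\bibitem[CC23]{CC23} J. Correa and A. Cristi. A constant factor prophet inequality for online combinatorial auctions. In \emph{STOC}, 2023.

\bibitem[CCES20]{CCES20} J. Correa, A. Cristi, B. Epstein, and J. A. Soto. The two-sided Game of Googol and sample-based prophet inequalities. In \emph{SODA}, 2020.

\bibitem[CD26a]{CD26a} S. Chawla and T. Dang. A constant-factor single-sample prophet inequality for subadditive valuations. arXiv:2611.31685, 2026.

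\bibitem[CD26b]{CD26b} S. Chawla and T. Dang. Single-sample prophet inequalities: A combinatorial to single-item reduction. arXiv:2610.03660, 2026.

\bibitem[CZ26a]{CZ26a} A. Cristi and J. Zhang. An optimal single-sample prophet inequality for XOS valuations. arXiv:2612.38511, 2026.

\bibitem[CZ26b]{CZ26b} A. Cristi and J. Zhang. The optimal competitive ratio for subadditive online combinatorial auctions is less than 1/2. arXiv:2611.24920, 2026.

\bibitem[DKL20]{DKL20} P. D\"utting, T. Kesselheim, and B. Lucier. An $O(\log\log m)$ prophet inequality for subadditive combinatorial auctions. In \emph{FOCS}, 2020.

\bibitem[DKLRS24]{DKLRS24} P. D\"utting, T. Kesselheim, B. Lucier, R. Reiffenh\"auser, and S. Singla. Online combinatorial allocations and auctions with few samples. In \emph{FOCS}, 2024.

\bibitem[DNS10]{DNS10} S. Dobzinski, N. Nisan, and M. Schapira. Approximation algorithms for combinatorial auctions with complement-free bidders. \emph{Mathematics of Operations Research}, 35(1), 2010.

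\bibitem[FFGL13]{FFGL13} M. Feldman, H. Fu, N. Gravin, and B. Lucier. Simultaneous auctions are (almost) efficient. In \emph{STOC}, 2013.

\bibitem[FGL15]{FGL15} M. Feldman, N. Gravin, and B. Lucier. Combinatorial auctions via posted prices. In \emph{SODA}, 2015.

\bibitem[KMRS26]{KMRS26} T. Kroll, C. MacRury, R. Reiffenh\"auser, and S. M. Sundaram. An efficient 1/4-competitive prophet inequality for subadditive combinatorial allocations. arXiv:2612.11643, 2026.

\bibitem[KN26]{KN26} H. Kaplan and D. Naori. Optimal single-sample prophet inequalities for matching with vertex arrivals and combinatorial auctions with XOS valuations. arXiv:2612.42074.

\bibitem[MNP$^+$26]{MNP26} C. MacRury, R. Neogi, K. Pashkovich, S. Singla, S. M. Sundaram, and C. Swamy. Efficient algorithms for online subadditive combinatorial allocations. arXiv:2610.09050, 2026.

\bibitem[RWW20]{RWW20} A. Rubinstein, J. Z. Wang, and S. M. Weinberg. Optimal single-choice prophet inequalities from samples. In \emph{ITCS}, 2020.

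\end{thebibliography}
\end{document}
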